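\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ram}{\operatorname{ram}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[Sharp Chabauty bounds]{Sharpness of the Chabauty Bounds of Coleman and Stoll}
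\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a curve $C$ of genus $g$ over a number field has Mordell--Weil rank $r<g$, then it has at most $\#C(\FF_{\mathfrak p})+2g-2$ rational points by a theorem of Coleman, and at most $\#C(\FF_{\mathfrak p})+2r$ by a theorem of Stoll. Here $\mathfrak p$ is an unramified prime of good reduction, of residue characteristic greater than $2g$. We show that, for every $r$, Stoll's bound is attained over $\QQ$ in every sufficiently large genus. We also show that Coleman's bound is attained in every sufficiently large genus, over a totally real field. The results are unconditional, and the Jacobians are absolutely simple.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\geq 2$ over a number field $K$, let $J$ be its Jacobian, and let $r$ be the rank of $J(K)$. Chabauty \cite{Cha} proved that $C(K)$ is finite when $r<g$. Coleman turned the proof into an explicit bound, and Stoll made the bound sensitive to the rank.

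\begin{thm}[{Coleman \cite{Col}, Stoll \cite[\S 6]{Sto06}}]\label{thm-CS}
Suppose that $r<g$. Let $\mathfrak p$ be a prime of good reduction for $C$ that is unramified over a rational prime $p>2g$. Then,
$$\#C(K)\leq \#C(\FF_{\mathfrak p})+2r\leq \#C(\FF_{\mathfrak p})+2g-2.$$
\end{thm}

We call the middle term Stoll's bound and the last term Coleman's bound. Are they best possible? Grant \cite{Gra} found a curve of genus $2$ that attains Coleman's bound, and a second one appears in \cite{HM}. Gajovi\'c \cite{Gaj} gave many more in genus $2$, and examples in genus $3$, $4$, and $5$. He also constructed, in every genus, curves that attain the bound \emph{if} their rank is less than $g$. The difficulty is to verify this condition. As far as we know, equality in Stoll's bound was not known for any $r\geq 5$, nor equality in Coleman's bound for any $g\geq 6$, over any number field.

In this article we show that neither bound can be improved. Our first result covers every rank, over $\QQ$.

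\begin{thm}\label{thm-Q}
Let $r\geq 0$, and let $g$ be sufficiently large in terms of $r$. Then, there are a prime $p>2g$ and infinitely many hyperelliptic curves $C/\QQ$ of genus $g$, pairwise non-isomorphic over $\overline\QQ$, with good reduction at $p$ and $\End(J_{\overline\QQ})=\ZZ$, such that
$$\rank J(\QQ)=r\quad\text{and}\quad \#C(\QQ)=\#C(\FF_p)+2r.$$
\end{thm}

Our second result reaches the rank $g-1$, where the two bounds agree.

\begin{thm}\label{thm-K}
Let $g\geq 2$, and suppose that one of the following holds:
\begin{enumerate}
\item $g$ is sufficiently large, or
\item $2g+1$ is prime, or
\item $g\leq 21$.
\end{enumerate}
Then, there are a prime $p>2g$, a hyperelliptic curve $C/\QQ$ of genus $g$ with good reduction at $p$ and $\End(J_{\overline\QQ})=\ZZ$, and a tower of quadratic extensions $\QQ=K_1\subset K_2\subset\cdots\subset K_{g-1}$ of totally real fields in which $p$ splits completely, such that
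$$\rank J(K_r)=r\quad\text{and}\quad \#C(K_r)=\#C(\FF_p)+2r\qquad (1\leq r\leq g-1).$$
In particular, $C$ attains Coleman's bound over $K_{g-1}$.
\end{thm}

The field $K_{g-1}$ has degree $2^{g-2}$. We do not settle whether Coleman's bound is attained over $\QQ$ itself in large genus, and Theorem \ref{thm-K} omits finitely many genera.

In both theorems, the only points of $C(\FF_p)$ are the $2g+2$ Weierstrass points, and all of them lift. We add $r$ pairs of rational points, and we show by $2$-descent that the rank is exactly $r$. The descent relies on earlier ideas. Shrinking the Selmer group in a family, by asking for prime values and inserting auxiliary primes, is the method of Swinnerton-Dyer as developed in \cite{CSS}. For linear forms, the prime values are supplied by the theorems of Green, Tao, and Ziegler \cite{GT,GTZ,HSW} and of Kai \cite{Kai}. These were used to control ranks by Koymans and Pagano \cite{KP}, by Zywina \cite{Zyw}, and, for hyperelliptic Jacobians of rank one, by Koymans and Morgan \cite{KM}. Our Proposition \ref{prop-twist} is a variant of the main theorem of \cite{KM}.

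Section \ref{sec-descent} sets up the $2$-descent, first for one curve and then for a family. In Section \ref{sec-Fp} we construct the curves over $\FF_p$, and we lift their branch points in a way that produces rational points. Theorem \ref{thm-Q} is proved in Section \ref{sec-Q}, and Theorem \ref{thm-K} in Section \ref{sec-K}. Section \ref{sec-examples} contains the explicit reductions needed in small genus.

\section{2-Descent with Rational Weierstrass Points}\label{sec-descent}

Let $F$ be a field of characteristic $0$, and write $[X,Y]=X^{(1)}Y^{(2)}-X^{(2)}Y^{(1)}$ for $X,Y\in F^2$. Let $I$ be a set of $n=2g+2$ indices. Given $c\in F^\times$ and pairwise independent vectors $\bv_i\in F^2$, we consider the curve
$$C\colon y^2=c\prod_{i\in I}[X,\bv_i],$$
with Weierstrass points $W_i=(\bv_i,0)$. We identify $J[2]$ with the group $M$ of even subsets of $I$ modulo complements, so that $\{i,j\}$ corresponds to $W_i-W_j$. The Weil pairing is $\langle A,B\rangle=\#(A\cap B)\bmod 2$.

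By a \emph{tuple} we mean an element $d=(d_i)$ of $(F^\times/F^{\times2})^I$, taken modulo the elements whose entries are all equal. Its \emph{norm} is $\prod_i d_i$. The group
$$H^1(F,J[2])=F^\times/F^{\times 2}\otimes M$$
is the group of tuples of norm $1$, where $\alpha\otimes A$ has the entry $\alpha$ on $A$ and $1$ elsewhere. We write this group additively.

To a point $P=(X,y)$ we attach the tuple $\mu(P)=([X,\bv_i])_i$, with the convention that the $j$-th entry of $\mu(W_j)$ is $c\prod_{i\neq j}[\bv_j,\bv_i]$. The Kummer map $\delta\colon J(F)/2J(F)\hookrightarrow H^1(F,J[2])$ sends $\sum n_PP$ to $\sum n_P\mu(P)$, where one takes norms for points of higher degree (see \cite{Sch} or \cite[\S 4]{Sto01}). In particular, if $\delta^\kappa$ is the Kummer map of the quadratic twist $C^\kappa$, obtained by replacing $c$ with $\kappa c$, then
\begin{equation}\label{eq-twist}
\delta^\kappa(A)=\delta(A)+\kappa\otimes A\qquad (A\in M).
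\end{equation}

\subsection{Local conditions}

Now let $F=K$ be a number field, and put $\Lambda_v=\delta(J(K_v))$. The $2$-Selmer group $\Sel(J)$ consists of the global classes that lie in $\Lambda_v$ for every place $v$, and
$$2g+\rank J(K)=\dim_{\FF_2}\delta(J(K))\leq \dim_{\FF_2}\Sel(J).$$
All Hilbert, Legendre, and Jacobi symbols take values in $\FF_2$. The local Tate pairing is $(\alpha\otimes A,\beta\otimes B)_v=(\alpha,\beta)_v\langle A,B\rangle$, and $\Lambda_v$ is its own orthogonal complement. For global classes we have the reciprocity law $\sum_v(\xi,\zeta)_v=0$.

Let $v$ be an odd prime, so that $\dim\Lambda_v=2g$. The valuation induces a map $\ram_v\colon H^1(K_v,J[2])\to M$, whose kernel consists of the unramified classes. On this kernel, the Legendre symbol induces an isomorphism $\Fr_v$ onto $M$. We shall often use the formula
\begin{equation}\label{eq-pairing}
(\xi,\zeta)_v=\langle \Fr_v\xi,\ram_v\zeta\rangle\qquad\text{for $\xi$ unramified.}
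\end{equation}

\begin{defn}\label{defn-types}
Suppose that the $\bv_i$ are integral at $v$. We say that $C$ is
\begin{enumerate}
\item \emph{good} at $v$, if $c$ and all the $[\bv_i,\bv_j]$ with $i\ne j$ are units;
\item \emph{of type $s$} at $v$, for an even subset $s\neq\emptyset,I$, if $c$ is a unit and, for $i\neq j$, the valuation of $[\bv_i,\bv_j]$ is $1$ when $i,j\in s$ and $0$ otherwise;
\item \emph{additive} at $v$, if $c$ has valuation $1$ and all the $[\bv_i,\bv_j]$ with $i\neq j$ are units.
\end{enumerate}
We put $M_v=0$, $M_v=\{0,s\}$, and $M_v=M$, respectively.
\end{defn}

\begin{lemma}\label{lem-local}
In the three cases, $\ram_v\delta(A)$ equals $0$, $\langle A,s\rangle s$, and $A$, respectively. In each case,
$$\Lambda_v=\delta(M)+\{\xi \text{ unramified}: \Fr_v\xi\in M_v^\perp\},$$
and the second summand is the group of all unramified classes in $\Lambda_v$.
\end{lemma}

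\begin{proof}
The first claim follows from the formula for $\mu(W_j)$. It gives $\ram_v\delta(M)=M_v$. Let us check that $\ram_v\Lambda_v\subseteq M_v$. This is clear in the additive case, and we treat the good case as $s=\emptyset$.

Every point of $J(K_v)$ is represented by a divisor that avoids the $W_i$. So let $(X,y)$ be a non-Weierstrass point over a finite extension, with $X$ primitive. Put $m_i=\val[X,\bv_i]$, and choose $k$ with $m_k$ maximal. The ultrametric inequality gives $m_i=\min(m_k,\val[\bv_i,\bv_k])$ for $i\neq k$. Thus, away from $k$, the vector $(m_i)$ is a multiple of the indicator of $s$. Both vectors have even sum, so they also agree modulo $2$ at $k$. This proves the inclusion.

The unramified classes in $\Lambda_v$ therefore form a space of dimension $2g-\dim M_v$. They are orthogonal to $\delta(M)$, so \eqref{eq-pairing} finishes the proof.
\end{proof}

\begin{lemma}\label{lem-End}
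Suppose that the pairs $s$ for which $C$ has a prime of type $s$ are the edges of a connected graph with vertex set $I$. Then, $\End(J_{\overline K})=\ZZ$.
\end{lemma}

\begin{proof}
At a prime of type $s=\{i,j\}$, the reduction is irreducible with one node. Hence a generator of tame inertia acts on the $2$-adic Tate module as $1+2N_s$, where $N_s$ has rank one and $N_s^2=0$. Modulo $2$, the map $N_s$ is $A\mapsto\ram\delta(A)=\langle A,s\rangle s$. So its image is spanned by a lift $\tilde s$ of $s$.

An endomorphism of $J_{\overline K}$ commutes with a power of $1+2N_s$, hence with $N_s$, and so it has $\tilde s$ as an eigenvector. If $s$ and $s'$ share exactly one index, then $N_s\tilde s'$ is a non-zero multiple of $\tilde s$, and the two eigenvalues agree. Since the graph is connected, the $\tilde s$ span the Tate module and all the eigenvalues agree. So every endomorphism acts as a scalar, and the endomorphism ring has rank one.
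\end{proof}

\subsection{Linear families}

Let $t=(a,b)$, and let $\ell_0=b$ and $\ell_m=a-\tau_mb$ for distinct $\tau_1,\dots,\tau_N\in K$. A \emph{linear family} $C_t$, with Jacobians $J_t$, is given by $c(t)$ and $\bv_i(t)$ with entries in $K[a,b]$, subject to two conditions:
\begin{itemize}
\item $c$ and the $[\bv_i,\bv_j]$ with $i\neq j$ are non-zero constants times products of the $\ell_m$;
\item for the valuation attached to each $\ell_m$, one of the cases of Definition \ref{defn-types} holds.
\end{itemize}
We write $\ram_m$ and $M_m$ for the corresponding map and subspace.

A finite set of places $T$ is \emph{large} if it contains the archimedean places, the primes above $2$, and the primes of norm at most $2N+1$; if the ring $\OO_T$ of $T$-integers is principal and contains the $\tau_m$ and the coefficients of the $\bv_i$; and if the differences $\tau_m-\tau_{m'}$ and the constants above are units of $\OO_T$. Fix such a $T$.

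Suppose that $a,b\in\OO_T$ are coprime and that no $\ell_m(t)$ vanishes. A prime $q\notin T$ divides at most one $\ell_m(t)$. If it divides none, then $C_t$ is good at $q$. If it divides $\ell_m(t)$ exactly once, then $C_t$ has the same type at $q$ as the family has at $\ell_m$. We call $t\in\OO_T^2$ \emph{admissible} if $\ell_0(t),\dots,\ell_N(t)$ are totally positive and generate distinct prime ideals $q_0,\dots,q_N$ of $\OO_T$.

Let $U\subset K(a,b)^\times/K(a,b)^{\times2}$ be generated by $\OO_T^\times$ and the $\ell_m$, and put
$$\GG=\{x\in U\otimes M: \ram_m x\in M_m\text{ for all }m\}.$$
This finite group contains the classes $\delta(A)$, for $A\in M$. For $x\in\GG$, we choose $A\in M$ with $\ram_m\delta(A)=\ram_mx$, and we put $x^{(m)}=x-\delta(A)$. This class does not involve $\ell_m$. What follows holds for any choice of $A$.

For $a,b$ coprime as above, and for $u\in U$ not involving $\ell_m$, we define Jacobi symbols in $\OO_T$ by
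$$\psi_m^t(u)=\left(\frac{u(t)}{\ell_m(t)}\right)\quad\text{and}\quad \theta(t)=\left(\frac ab\right).$$
Tensoring with $M$, we obtain $\psi^t_m(x^{(m)})\in M$. Let $e$ be the degree of $u$. Then $u(t)\equiv u(1,0)a^e \bmod b$, and $u(t)\equiv u(\tau_m,1)b^e\bmod\ell_m(t)$ for $m\geq1$. Hence, Hilbert reciprocity gives
\begin{equation}\label{eq-psi}
\begin{split}
\psi_0^t(u)&=e\,\theta(t)+\sum_{v\in T}\big(u(1,0),b\big)_v,\\
\psi_m^t(u)&=e\,\theta(t)+\sum_{v\in T}\big(u(\tau_m,1)b^e,\ell_m(t)\big)_v\qquad(m\geq 1).
\end{split}
\end{equation}

\begin{lemma}\label{lem-selmer}
Let $t$ be admissible. Then $x\mapsto x(t)$ is injective on $\GG$, and it identifies $\Sel(J_t)$ with the group
$$S(t)=\{x\in\GG: x(t)\in\Lambda_v\text{ for all }v\in T,\ \ \psi_m^t(x^{(m)})\in M_m^\perp\text{ for all }m\}.$$
The condition on $x$ at a finite $v\in T$ is $v$-adically locally constant in $t$. The conditions at the archimedean places do not depend on the admissible $t$.
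\end{lemma}

\begin{proof}
Since $\OO_T$ is principal, evaluation identifies $U\otimes M$ with the classes unramified outside $T\cup\{q_0,\dots,q_N\}$. So the first claim follows from Lemma \ref{lem-local}.

Represent $J_t(K_v)/2J_t(K_v)$ by finitely many divisors that avoid the $W_i$. For $t'$ near $t$, the $X$-coordinates of their points lift to $C_{t'}$ over the same fields, and give the same tuples. Thus $\Lambda_v$ for $t$ is contained in $\Lambda_v$ for $t'$, and the two are equal because each is its own orthogonal complement. At a real place, it remains to note that the region where all $\ell_m>0$ is connected.
\end{proof}

\subsection{Prime values of linear forms}

Admissible parameters are provided by the following theorem. For $K=\QQ$ it is \cite[Proposition 1.2]{HSW}, a consequence of the work of Green, Tao, and Ziegler. For general $K$ it is due to Kai \cite[\S 13, Proposition 13.2]{Kai}. Arbitrary linear forms reduce to forms $a-\tau b$ by a change of variables, as in \cite[Theorem 3.3.1]{Har}.

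\begin{thm}\label{thm-kai}
Let $T$ be a finite set of places that contains the archimedean ones, and let $\lambda_1,\dots,\lambda_k$ be pairwise non-proportional binary linear forms over $\OO_T$. Suppose that the $\lambda_i$ can simultaneously take unit values on $\OO_q^2$ for each $q\notin T$, and positive values at each real place. Let $t_v\in K_v^2$ be given for the finite $v\in T$. Then, there is $t\in\OO_T^2$, arbitrarily close to the $t_v$, such that the $\lambda_i(t)$ are totally positive and generate distinct prime ideals of $\OO_T$.
\end{thm}

The symbol $\theta(t)$ in \eqref{eq-psi} is not determined by the $t_v$, but we can prescribe it as well.

\begin{lemma}\label{lem-theta}
Let $T$ be large. For the finite $v\in T$, let $t_v=(a_v,b_v)\in K_v^2$ be points where no $\ell_m$ vanishes. Then, there are admissible $t$ arbitrarily close to the $t_v$, with either value of $\theta(t)$.
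\end{lemma}

\begin{proof}
Let $\pi\in\OO_K$ be a totally positive generator of a prime outside $T$. By strong approximation, choose $k\in\OO_T$ with $\pi a_v+kb_v$ close to $a_v$ for the finite $v\in T$, and with $k\not\equiv\tau_m\bmod\pi$ for all $m$. Put $t^*=(\pi a+kb,b)$. The $2N+1$ forms $b$, $\ell_m(t)$, $\ell_m(t^*)$, for $m\geq 1$, are pairwise non-proportional, because $(\tau_m-k)/\pi\notin\OO_T$. They are non-zero modulo every prime outside $T$, and they are positive when $b=1$ and $a$ is large.

We apply Theorem \ref{thm-kai} to $T\cup\{\pi\}$, with an integral $t_\pi$ at which all the forms are units. Then $t$ and $t^*$ are both admissible for $T$, both are close to the $t_v$, and
$$\theta(t^*)-\theta(t)=\left(\frac{\pi}{b}\right)=(\pi,b)_\pi+\sum_{v\in T}(\pi,b)_v.$$
The last sum is determined by the $t_v$. Scaling $t_\pi$ by a suitable unit, we can make the total equal to $1$. Then one of $t$ and $t^*$ has the required symbol.
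\end{proof}

\section{Curves over $\FF_p$ with Only Weierstrass Points}\label{sec-Fp}

We say that $E\subseteq\FF_p$ is a \emph{Weierstrass set of genus $g$} if $\#E=2g+1$, $0\in E$, and $\prod_{e\in E}(x-e)$ is a non-square for every $x\in\FF_p\setminus E$. In this case $p>2g$, and the curve $y^2=\prod_{e\in E}(x-e)$ has exactly $2g+2$ points over $\FF_p$.

\begin{lemma}\label{lem-complement}
Let $Z\subset\FF_p$ have $p-2g-1$ elements, and put $H(x)=\prod_{z\in Z}(x-z)$. If the values $H'(z)$, for $z\in Z$, all have the same quadratic character, then $\FF_p$ contains a Weierstrass set of genus $g$.
\end{lemma}

\begin{proof}
Take $E=\FF_p\setminus Z$. The polynomial $(x^p-x)/H(x)$ has the value $-1/H'(z)$ at $z\in Z$. Its degree is odd, so if these values are squares we can multiply $E$ by a non-square. Finally, we translate $E$ so that it contains $0$.
\end{proof}

\begin{prop}\label{prop-Wset}
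Let $\epsilon>0$. For every sufficiently large $g$, there are a prime $p$ and a Weierstrass set $E\subseteq \FF_p$ of genus $g$ with $\#E\geq(1-\epsilon)p$.
\end{prop}

\begin{proof}
We may assume that $\epsilon\leq 1/150$. By the prime number theorem for progressions, there is a prime $p\equiv1\bmod4$ such that the even number $k=p-2g-1$ satisfies $2\leq k\leq\epsilon p$. Let $\chi\colon\FF_p^\times\to\{\pm1\}$ be the quadratic character, and let $\nu$ be the number of $k$-element sets $Z$ that satisfy the hypothesis of Lemma \ref{lem-complement}. We must show that $\nu>0$.

For any $Z$ with $k$ elements, the sum of $\prod_{z\in A}\chi(H'(z))$ over the even subsets $A\subseteq Z$ is $2^{k-1}$ if all the $\chi(H'(z))$ agree, and $0$ otherwise. Since $\chi(-1)=1$, the pairs inside $A$ cancel in this product. Therefore,
$$2^{k-1}\nu=\sum_{\substack{\alpha+\beta=k\\ \alpha,\beta\text{ even}}}G(\alpha,\beta),\qquad G(\alpha,\beta)=\sum_{A,B}\ \prod_{z\in A,\,z'\in B}\chi(z-z'),$$
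where $A$ and $B$ run over the disjoint subsets of $\FF_p$ of sizes $\alpha$ and $\beta$. The function $G$ is symmetric, and $G(0,k)=\binom pk$. We bound the other terms from below, assuming that $\beta\geq k/2$.

Fix $A$. The sum over $B$ is the elementary symmetric function $\sigma_\beta$ of $p-\alpha$ signs. Since $\beta$ is even, we may assume that their sum $S$ is non-negative. The numbers $P_j=j!\,\sigma_j$ satisfy the Krawtchouk recurrence
$$P_0=1,\qquad P_1=S,\qquad P_{j+1}=SP_j-j(p-\alpha-j+1)P_{j-1},$$
and $0\leq j(p-\alpha-j+1)\leq kp$ for $j<\beta$. If $S\geq2\sqrt{kp}$, then induction gives $P_{j+1}\geq\sqrt{kp}\,P_j>0$. Otherwise, it gives $|P_j|\leq(3\sqrt{kp})^j$. In both cases $\sigma_\beta\geq-(9kp)^{\beta/2}/\beta!$, and so
$$G(\alpha,\beta)\geq-\frac{p^k}{k!}\binom k\alpha\left(\frac{9k}p\right)^{k/4}.$$
Summing over $\alpha$, we obtain
$$2^{k-1}\nu\geq\frac{p^k}{k!}\left(\Big(1-\frac kp\Big)^k-\Big(\frac{144k}{p}\Big)^{k/4}\right).$$
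This is positive, because $(149/150)^4>144/150$.
\end{proof}

\subsection{Lifting the branch points}\label{sec-lift}

Let $h\geq4$ be a power of $2$, put $L=2^h$, and let $X_1,\dots,X_h\in\ZZ^2$ be congruent to $(1,0)$ modulo $p$. The \emph{cube} with base $\bz$ and sides $u_1,\dots,u_h$ is the list of the $L$ vectors $\bz+\sum_{m\in i}u_mX_m$, for $i\subseteq\{1,\dots,h\}$. Adding a multiple of $X_m$ to $\bv$ does not change $[X_m,\bv]$. Thus,
\begin{equation}\label{eq-cube}
\prod_{\bv\in Q}[X_m,\bv]\ \text{ is a square, for every cube $Q$ and every $m$.}
\end{equation}
Such configurations are known in discrete tomography as switching components.

When $\bz\equiv(z,1)\bmod p$, the vertices reduce to vectors $(e,1)$, where $e$ runs over the cube $z+\sum_{m\in i}u_m$ in $\FF_p$. Conversely, a cube in $\FF_p$ lifts to a cube in $\ZZ^2$, and the lift of one vertex may be prescribed.

\begin{lemma}\label{lem-lift}
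Let $\epsilon=1/(4L^5)$, and let $p$ be sufficiently large in terms of $h$. If $E'\subset\FF_p$ has even cardinality at least $(1-\epsilon)p$, then there are vectors $\bv_e\in\ZZ^2$, with $\bv_e\equiv(e,1)\bmod p$, such that $\prod_{e\in E'}[X_m,\bv_e]$ is a square for every $m$.
\end{lemma}

\begin{proof}
We construct a list of cubes whose vertices, after some pairs of equal vectors are cancelled, reduce bijectively onto $E'$. This suffices by \eqref{eq-cube}.

Cut $\{0,\dots,p-1\}$ into intervals of length $L$ and a remainder, and call the intervals contained in $E'$ \emph{blocks}. Each block is a cube, with sides $1,2,4,\dots$. At most $2L\epsilon p$ points of $\FF_p$ lie outside the blocks, and an even number of these belong to $E'$. We group the latter in pairs.

For each pair $\{e,e'\}$, we add to the list a lift of the cube with base $e$ and all sides $(e'-e)/h$. It has $\binom hj$ vertices above $e+j(e'-e)/h$, and this number is even for $0<j<h$. So, apart from one vertex above $e$ and one above $e'$, its vertices fall into \emph{surplus pairs} of vectors with the same reduction. There are at most $L^2\epsilon p/2$ surplus pairs in all, and we remove them one at a time.

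Let $\bv,\bv'$ be a surplus pair above $z$. Choose a cube $\overline Q$ in $\FF_p$ with base $z$, whose other $L-1$ vertices lie in distinct blocks that have not been used yet. Add lifts $Q$ and $Q'$ of $\overline Q$ with bases $\bv$ and $\bv'$. For every other vertex of $Q$, add a lift of the corresponding block that passes through this vertex. Now $\bv$, $\bv'$, and all the vertices of $Q$ cancel. The new vectors that remain reduce bijectively onto the union of the $L-1$ blocks.

To see that $\overline Q$ exists, choose its sides uniformly at random. Each vertex other than the base is uniformly distributed, and so is the difference of any two vertices. At every stage, at most $L^4\epsilon p$ points lie outside the unused blocks. So the probability of failure is at most $L^5\epsilon+L^3/p<1$.

At the end, we add any lift of each block that was never used.
\end{proof}

\section{Fixed Rank, over $\QQ$}\label{sec-Q}

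In this section we prove Theorem \ref{thm-Q}. Let $h\geq\max(r,4)$ be a power of $2$, and let $g$ be large. Proposition \ref{prop-Wset} gives a Weierstrass set $E\subseteq \FF_p$ of genus $g$ whose density is as close to $1$ as we wish. Thus, we can write $E$ as the disjoint union of $\{0\}$, two intervals of length $L=2^h$, and a set $E'$ to which Lemma \ref{lem-lift} applies.

\subsection{The family}

Put $n_m=m^2$ for $m\leq r$, let $n_{r+1},\dots,n_h$ be distinct primes, and put $X_m=(1,p^2n_m)$. Our $2g+2$ vectors $\bv_i$ are
\begin{itemize}
\item $\bv_\infty=(-1,0)$, $\bv_0=(0,1)$, and the vectors $\bv_e$ of Lemma \ref{lem-lift}, for $e\in E'$;
\item the vertices of two cubes $Q$ and $Q'$, with bases $\bz,\bz'$ and sides $u_m,u'_m$.
\end{itemize}
For the moment, the bases and sides of $Q$ and $Q'$ are indeterminates. By \eqref{eq-cube},
\begin{equation}\label{eq-values}
\prod_{i\in I}[X_m,\bv_i]=n_m\cdot(\text{a non-zero square}).
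\end{equation}
We call the indices of $Q$ \emph{moving}, and we identify them with the subsets of $\{1,\dots,h\}$. The other indices are \emph{fixed}. Two moving indices are \emph{adjacent} if they differ in exactly one element $m$, and then we denote them by $i$ and $i+m$.

Choose $Y\in\ZZ^2$ not parallel to $\bv_\infty$, $\bv_0$, any $\bv_e$, or any $X_m$, and put $\beta_i=[Y,\bv_i]$. We slide $Q$ in the direction of $Y$:
\begin{equation}\label{eq-family}
C_t\colon y^2=\prod_{k\text{ fixed}}[X,\bv_k]\prod_{i\text{ moving}}[X,aY+b\bv_i].
\end{equation}
For the descent, we write this curve with $c=\prod_{i\in I}\beta_i$, with $\bv_k(t)=\bv_k/\beta_k$ for $k$ fixed, and with $\bv_i(t)=(aY+b\bv_i)/\beta_i$ for $i$ moving.

Let $i$ be moving and $l\neq i$. Put $D=\bv_l$ if $l$ is fixed, and $D=\bv_l-\bv_i$ if $l$ is moving, and let $\tau_{il}=[D,\bv_i]/[Y,D]$. Up to a constant, $[\bv_i(t),\bv_l(t)]$ is $a-\tau_{il}b$ in the first case, and $b(a-\tau_{il}b)$ in the second. As a function of $\bz$, the quantity $\tau_{il}$ determines the line through $\bv_i-\bz$ in the direction $D$. No three vertices of the generic cube $Q$ are collinear, and no difference of two vertices is parallel to a fixed $\bv_k$. So different pairs $\{i,l\}$ give different functions $\tau_{il}$.

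Let $\Gamma$ be the finite group of square classes of $\QQ(\bz,u,\bz',u')$ generated by
$$-1,\quad n_m,\quad \beta_l,\quad [\bv_k,\bv_{k'}],\quad [\bv_k,\bv_j-\bv_i]\qquad(k\neq k'\text{ fixed},\ i\neq j\text{ moving}).$$
By Hilbert's irreducibility theorem with weak approximation \cite{Eke}, we can give the indeterminates $p$-integral rational values such that:
\begin{enumerate}
\item[(a)] $Q$ and $Q'$ are lifts of the two intervals in $E$;
\item[(b)] the $\tau_{il}$ are defined and distinct, and the generators of $\Gamma$ are non-zero;
\item[(c)] no non-trivial element of $\Gamma$ becomes a square.
\end{enumerate}
Then $C_t$ is a linear family over $\QQ$. It has type $\{i,l\}$ at $a-\tau_{il}b$, and type $s_0$ at $\ell_0=b$, where $s_0$ is the set of moving indices. The vectors $aY+b\bv_i$ still form a cube. So, by \eqref{eq-cube} and \eqref{eq-values}, $C_t$ has rational points $P_1,\dots,P_r$ above $X_1,\dots,X_r$.

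Fix a large set $T_0$ that contains $p$, and such that the classes $\delta(P_m-W_0)$ lie in $U\otimes M$. Among all pairs $(T,t)$, with $T\supseteq T_0$ and with $t\equiv(0,1)\bmod p$ admissible for $T$, we choose one for which $\dim\Sel(J_t)$ is minimal.

\subsection{The Selmer group}

Let $i$ be moving and $k$ fixed, and let $\ell_m=a-\tau_{ik}b$. For $x\in\GG$ we take $x^{(m)}$ to be $x$ or $x-\delta(\{k,k'\})$, where $k'\neq k$ is any fixed index. The \emph{residue} $\res_{ik}(x)$ is the product of the entries $i$ and $k$ of $x^{(m)}$, restricted to the line $\ell_m=0$. Modulo squares, it is a $T$-unit times a power of $b$.

\begin{lemma}\label{lem-res}
Every $x\in S(t)$ has trivial residues.
\end{lemma}

\begin{proof}
Suppose that $\res_{ik}(x)\neq1$, and put $s=\{i,k\}$. There are a prime $\pi\notin T$ and a unit $b_\pi\in\ZZ_\pi^\times$ such that $\res_{ik}(x)$ is a non-square modulo $\pi$ at $b=b_\pi$. By Lemma \ref{lem-theta}, there is a parameter $t'$, admissible for $T\cup\{\pi\}$, that is close to $t$ at the primes of $T$, is close to $b_\pi\cdot(\tau_{ik}+\pi,1)$ at $\pi$, and has $\theta(t')=\theta(t)$. In $\OO_T$ we have $(\ell_m(t'))=\pi q_m'$, and $(\ell_j(t'))=q'_j$ for $j\neq m$. By \eqref{eq-psi}, the symbols $\psi_j^{t'}$ and $\psi_j^t$, both taken in $\OO_T$, agree for all $j$.

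It follows that $x(t')$ satisfies every local condition for $J_{t'}$, except at $\pi$ and $q'_m$, where
$$\langle\Fr_\pi x^{(m)}(t'),s\rangle=\langle\Fr_{q_m'}x^{(m)}(t'),s\rangle=1.$$
Let $\xi\in\Sel(J_{t'})$, with $\ram_\pi\xi=\varepsilon s$ and $\ram_{q'_m}\xi=\varepsilon's$. By \eqref{eq-pairing}, reciprocity for $x(t')$ and $\xi$ reads $\varepsilon+\varepsilon'=0$. Hence $\xi=y(t')$ for a unique $y$ in the group $\GG$ attached to $T$. Comparing the conditions of Lemma \ref{lem-selmer} once more, we find that $y\in S(t)$. Moreover, $y\neq x$, because $x(t')$ fails the condition at $\pi$. Thus $\dim\Sel(J_{t'})<\dim\Sel(J_t)$, which contradicts the choice of $t$.
\end{proof}

\begin{prop}\label{prop-Q}
The group $S(t)$ has dimension $2g+r$, and it is spanned by $\delta(M)$ and the classes $\delta(P_m-W_0)$, for $m\leq r$.
\end{prop}

\begin{proof}
We first set $b=1$, and we write $\bw_l=\bv_l(a,1)$. Every $x\in\GG$ becomes a tuple $d$ over $\QQ(a)$ of the form
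\begin{equation}\label{eq-shape}
d_l=\gamma_l\prod_{j\neq l}[\bw_l,\bw_j]^{\varepsilon_{lj}},\qquad\gamma_l\in\QQ^\times,\quad \varepsilon_{lj}=\varepsilon_{jl}\in\FF_2,
\end{equation}
where $\varepsilon_{lj}=0$ if $l$ and $j$ are both fixed. We consider all tuples of this form, of any norm. For $i$ moving and $k$ fixed, let $\rho_{ik}(d)\in\QQ^\times/\QQ^{\times2}$ be the value at $a=\tau_{ik}$ of the square class
$$d_id_k\Big(c\prod_{l\neq i,k}[\bw_k,\bw_l]\Big)^{\varepsilon_{ik}}.$$
Since $[Y,\bw_l]=1$ for all $l$, we have $\bw_i=\bw_k$ at $a=\tau_{ik}$. It follows that $\rho_{ik}(d)$ is the value of $\res_{ik}(x)$ at $b=1$ when $d$ comes from $x$. It also follows that
\begin{equation}\label{eq-rho}
\rho_{ik}(d)=\gamma_i\gamma_k(-c)^{\varepsilon_{ik}}\prod_{l\neq i,k}\left(\frac{[\bv_k,D_{il}]}{\beta_k\beta_l}\right)^{\varepsilon_{il}+\varepsilon_{kl}+\varepsilon_{ik}},
\end{equation}
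where $D_{il}=\bv_l$ for $l$ fixed, and $D_{il}=\bv_l-\bv_i$ for $l$ moving.

There are two evident kinds of tuples \eqref{eq-shape} with all $\rho_{ik}$ trivial, as one checks from the definition. The tuple $\mu(W_l)$ has norm $c$, and its non-zero exponents are the $\varepsilon_{lj}$ with $l$ or $j$ moving. The tuple $\mu_m=([X_m,\bw_l])_l$, for $m\leq h$, has norm $cn_m$, and its non-zero exponents are the $\varepsilon_{i,i+m}$. We claim that these tuples generate all the $d$ with trivial $\rho_{ik}$.

Let $d$ be such a tuple. The $\gamma_l$ cancel in each product
\begin{equation}\label{eq-rect}
\rho_{ik}(d)\,\rho_{ik'}(d)\,\rho_{i'k}(d)\,\rho_{i'k'}(d).
\end{equation}
So \eqref{eq-rho} expresses this product as the value of an element of $\Gamma$. By (c), that element is a square in $\QQ(\bz,u,\bz',u')$.

\emph{Step 1.} Let $i,j$ be distinct moving indices that are not adjacent, and let $k$ be fixed. We show that
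\begin{equation}\label{eq-triangle}
\varepsilon_{ij}=\varepsilon_{ik}+\varepsilon_{jk}.
\end{equation}
Let $\Delta$ be the symmetric difference of $i$ and $j$. Consider
$$\lambda=[\bv_k,\bv_j-\bv_i]=\sum_{m\in\Delta}\pm[X_m,\bv_k]\,u_m$$
as a linear form in $u$, with at least two terms. Take $i'=i+m$ for some $m\in\Delta$. Take $k'=0$ if $k\neq0$, and $k'=\infty$ if $k=0$. We count the occurrences of $\lambda$ in \eqref{eq-rect}.

As polynomials in $u$, the $\beta_l$ and the brackets of two fixed vectors have non-zero constant terms, so they are prime to $\lambda$. Next, $[X_m,\bv_0]=1$ for all $m$. For a fixed $l\neq0$, the $h$ quantities $[X_m,\bv_l]$ are distinct even up to sign: they are distinct, and they are all positive (if $l=\infty$) or all specialize to $1$ modulo $p$. So no form $[\bv_{k'},\bv_l-\bv_{l'}]$ with $l,l'$ moving is proportional to $\lambda$. Finally, $[\bv_k,\bv_l-\bv_{l'}]$ is proportional to $\lambda$ only if $\bv_l-\bv_{l'}=\pm(\bv_j-\bv_i)$. For $l'=i$ this forces $l=j$. For $l'=i'$ it is impossible, because $\#\Delta\geq2$. So the exponent of $\lambda$ in \eqref{eq-rect} is $\varepsilon_{ij}+\varepsilon_{jk}+\varepsilon_{ik}$, and \eqref{eq-triangle} follows.

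Since $h\geq3$, the graph of non-adjacent pairs of moving indices is connected. By \eqref{eq-triangle}, $\varepsilon_{ik}+\varepsilon_{jk}$ is then independent of $k$ for all moving $i,j$. So there are $\alpha_l\in\FF_2$ with $\varepsilon_{ik}=\alpha_i+\alpha_k$. After adding $\sum\alpha_l\mu(W_l)$ to $d$, we may assume that all the $\varepsilon_{ik}$ vanish. By \eqref{eq-triangle}, only the exponents $\varepsilon_{i,i+m}$ remain.

\emph{Step 2.} Now let $\bv_k=\bz'$ be the base of $Q'$, and let $k'=0$. For any moving $i$ and $i'$, the product \eqref{eq-rect} is, modulo squares,
$$\prod_{m=1}^h\big([X_m,\bz']\,[Y,\bz']\,\beta_0\big)^{\varepsilon_{i,i+m}+\varepsilon_{i',i'+m}}.$$
The linear forms $[X_m,\bz']$ and $[Y,\bz']$ are pairwise non-proportional, so $\varepsilon_{i,i+m}$ does not depend on $i$. After adding a combination of the $\mu_m$, we may assume that all the exponents vanish. Then \eqref{eq-rho} says that every $\gamma_i\gamma_k$ is a square, so $d$ is trivial. This proves the claim.

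\emph{Step 3.} Let $x\in S(t)$. By Lemma \ref{lem-res} and the claim, at $b=1$ it equals $\sum\alpha_l\mu(W_l)+\sum\eta_m\mu_m$ for some $\alpha_l,\eta_m\in\FF_2$. Its norm is $1$, so
$$c^{\sum\alpha_l+\sum\eta_m}\prod_m n_m^{\eta_m}$$
is trivial in $\Gamma$. The polynomial $c$ contains the factor $[Y,\bz]$ exactly once. Hence $\sum\alpha_l+\sum\eta_m=0$, and then $\eta_m=0$ for $m>r$. So $x$ agrees at $b=1$ with an element $x_0$ of the span in the statement. Thus $x-x_0\in S(t)$ is either $0$ or $b\otimes s_0$. The latter has residue $b$, so $x=x_0$ by Lemma \ref{lem-res}.

It remains to compute the dimension. If $\sum\alpha_l\mu(W_l)+\sum\eta_m\mu_m$ is trivial, then all its exponents vanish. So all the $\alpha_l$ are equal, and all the $\eta_m$ are zero. Therefore the span has dimension $2g+r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Q}]
Let $C=C_t$. By Proposition \ref{prop-Q}, $\Sel(J)=\delta(J(\QQ))$ has dimension $2g+r$, so the rank is $r$. Since $t\equiv(0,1)\bmod p$, the equation \eqref{eq-family} reduces to $y^2=\prod_{e\in E}(x-e)$. So $C$ has good reduction at $p$, and $\#C(\FF_p)=2g+2$. The curve $C$ has $2g+2$ rational Weierstrass points, and $2r$ further rational points above $X_1,\dots,X_r$. By Theorem \ref{thm-CS}, it has no others.

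For every moving $i$ and fixed $k$, the curve has a prime of type $\{i,k\}$ outside $T_0$. Hence $\End(J_{\overline\QQ})=\ZZ$ by Lemma \ref{lem-End}. At these primes $C$ does not have potentially good reduction. Since $T_0$ may contain any given finite set of primes, we obtain infinitely many curves over $\overline\QQ$.
\end{proof}

\section{Rank up to $g-1$, over Totally Real Fields}\label{sec-K}

To prove Theorem \ref{thm-K}, we adjoin one pair of points at a time. Let $K$ be a number field, and let
$$C\colon y^2=f(x)=c\prod_{i=1}^n(x-e_i),$$
with distinct $e_i\in K$ and $n=2g+2\geq6$, so that $\bv_i=(e_i,1)$. We assume the following.
\begin{itemize}
\item[($*$)] The constant $c$ is totally positive. For each pair $s\subset I$, there is an odd prime of norm greater than $16^n$ at which $C$ has type $s$.
\end{itemize}
We fix one such prime for each pair. Let $\WW$ be the set of these primes, and let $s_w$ be the pair attached to $w\in\WW$.

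\begin{prop}\label{prop-twist}
Assume $(*)$, and let $\Sigma$ be a finite set of primes disjoint from $\WW$. Then, there is a totally positive non-square $d\in K^\times$, which is a square at $\Sigma$ and a unit at $\WW$, such that $C^d$ has a non-Weierstrass $K$-point and $\rank J^d(K)=1$.
\end{prop}

Koymans and Morgan \cite{KM} construct twists of rank one under a genericity hypothesis on $f$. We need the local conditions on $d$, so that the construction can be repeated, and we include a proof. As in \cite{KP,KM}, we first find an auxiliary twist, and then we twist by a value of $f$. The comparison of Selmer groups by reciprocity follows Mazur and Rubin \cite{MR}.

\subsection{An auxiliary twist}

Let $\mathcal K$ be the group of totally positive $\kappa\in K^\times$ that are squares at $\Sigma$ and units at $\WW$. For $\kappa\in\mathcal K$, let $\Sel^0(\kappa)$ be the group of classes in $\Sel(J^\kappa)$ that are unramified at $\WW$. By Lemma \ref{lem-local}, the condition at $w\in\WW$ on an unramified class $\xi$ is $\langle\Fr_w\xi,s_w\rangle=0$. It does not depend on $\kappa$.

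\begin{lemma}\label{lem-aux}
There is $\kappa\in\mathcal K$ with $\Sel^0(\kappa)=0$.
\end{lemma}

\begin{proof}
Choose $\kappa$ with $\dim\Sel^0(\kappa)$ minimal, and suppose that $\xi_0\in\Sel^0(\kappa)$ is non-zero. Let $T$ be a finite set of places that contains $\Sigma$, $\WW$, and the places above $2\infty$, and outside of which $C^\kappa$ is good.

We view classes as homomorphisms $\operatorname{Gal}(\overline K/K)\to M$. For $\sigma$ in the Galois group, define $D_\sigma\in\End(M)$ by $D_\sigma A=\delta^\kappa(A)(\sigma)$. Start with any $\sigma$ such that $\xi_0(\sigma)\neq0$. Multiplying $\sigma$ by a generator of tame inertia at $w\in\WW$ preserves $\xi_0(\sigma)$, and adds $\langle\,\cdot\,,s_w\rangle s_w$ to $D_\sigma$. The $s_w$ contain a basis of $M$. So, in the dual basis, we can change the diagonal entries of the bilinear form $\langle D_\sigma A,B\rangle$ at will. Any square matrix over $\FF_2$ can be made invertible in this way, by fixing its leading principal minors one after the other. Thus, we may assume that $D=D_\sigma$ is invertible.

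By Chebotarev's theorem, there is a prime $\pi\notin T$ with $\Fr_\pi\xi_0\neq0$ and $\Fr_\pi\delta^\kappa(A)=DA$ for all $A$. Choose $w\in\WW$ such that $s=s_w$ satisfies
\begin{equation}\label{eq-choice}
\langle D^{-1}\Fr_\pi\xi_0,s\rangle=1.
\end{equation}
Every ray class contains infinitely many primes. So there are a prime $\pi'\notin T\cup\{\pi\}$ and a totally positive generator $\rho$ of the ideal $\pi\pi'$ that is a non-square at $w$ and a square at the other places of $T$. Then $\kappa\rho\in\mathcal K$.

Let $\xi\in\Sel^0(\kappa\rho)$, and put $A=\ram_{\pi'}\xi$ and $\xi'=\xi-\rho\otimes A$. The class $\xi'$ is unramified at $\WW$, and it satisfies the local conditions for $J^\kappa$ away from $\pi$ and $w$. By reciprocity, every $\zeta\in\Sel(J^\kappa)$ satisfies
$$\langle\Fr_\pi\zeta,\ram_\pi\xi'\rangle=\langle\Fr_w\xi',\ram_w\zeta\rangle.$$
The right side vanishes for $\zeta=\xi_0$ and for $\zeta\in\delta^\kappa(s^\perp)$. By \eqref{eq-choice}, the values $\Fr_\pi\zeta$ of these classes span $M$. Hence $\ram_\pi\xi'=0$. Taking next $\zeta=\delta^\kappa(B)$ with $\langle B,s\rangle=1$, we get $\langle\Fr_w\xi',s\rangle=0$. So $\xi'\in\Sel^0(\kappa)$. Since $\Fr_w\xi=\Fr_w\xi'+A$, we also get $\langle A,s\rangle=0$.

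The curve $C^{\kappa\rho}$ is additive at $\pi$, and $\ram_\pi\xi=A$. Thus $\xi=\delta^{\kappa\rho}(A)$ locally at $\pi$, and \eqref{eq-twist} gives $\Fr_\pi\xi'=DA$. Consequently, $\xi'$ determines $A$, and hence $\xi$. Moreover, $\langle D^{-1}\Fr_\pi\xi',s\rangle=0$, so $\xi'\neq\xi_0$. We have embedded $\Sel^0(\kappa\rho)$ in a proper subspace of $\Sel^0(\kappa)$, which is a contradiction.
\end{proof}

\subsection{Twists of rank one}

\begin{proof}[Proof of Proposition \ref{prop-twist}]
Put $\ell_0=b$ and $\ell_k=a-e_kb$, and consider the linear family
$$C_t\colon y^2=\prod_{k=1}^n\ell_k(t)\cdot\prod_{i=1}^n(x-e_i).$$
It is good at $\ell_0$ and additive at the other $\ell_k$. The curve $C_t$ is the twist of $C$ by $d(t)=c\prod_{k\geq1}\ell_k(t)$, and it has a rational point $P$ with $x=a/b$. The class $x_P=\delta(P-W_1)\in\GG$ has $\ram_kx_P=\{1,k\}$ for $k>1$, and $\ram_1x_P=0$. On the other hand, $\ram_k\delta(A)=A$ for all $k\geq1$. So $x_P$ and $\delta(M)$ span a space of dimension $2g+1$.

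Let $\kappa$ be as in Lemma \ref{lem-aux}, and let $T\supseteq\Sigma\cup\WW$ be a large set such that $\kappa\in\OO_T^\times$. Consider the admissible $t$ such that $d(t)/\kappa$ is a square at $T\setminus\WW$, and all the $\ell_k(t)$ are units at $\WW$. They exist by Lemma \ref{lem-theta}, because $f$ takes every square class near a root in a local field. Choose one with $\dim S(t)$ minimal. We will show that $S(t)$ is spanned by $x_P$ and $\delta(M)$. Then $d=d(t)$ has all the required properties.

Let $w\in\WW$ and $s=s_w$, and let $k\in I\setminus s$. For $x\in S(t)$, write $\ram_wx(t)=\varepsilon_w(x)s$, and put
$$\varphi(x)=\varepsilon_w(x)+\langle\ram_kx,s\rangle.$$
We claim that $\varphi$ vanishes on $S(t)$.

The $e_i$ take $n-1$ distinct values modulo $w$, and no other $e_i$ is congruent to $e_k$. Since the norm of $w$ exceeds $16^n$, Weil's bound for character sums allows us to prescribe the quadratic characters of $n-1$ distinct monic linear polynomials modulo $w$. So Lemma \ref{lem-theta} gives an admissible $t'$ with the following properties: it is close to $t$ at the primes of $T\setminus\{w\}$; it has $\theta(t')=\theta(t)$; and at $w$ the ratio $\ell_m(t')/\ell_m(t)$ is a unit, which is a non-square exactly when $m=k$. The value $\ram_wx(t)=\ram_wx(t')$ depends only on the constant part of $x$, so $\varepsilon_w$ and $\varphi$ are defined on $S(t')$ as well.

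Let $x\in S(t)$ and $y\in S(t')$. By \eqref{eq-psi}, we have $\psi_m^{t'}=\psi_m^t$ for $m\neq k$, while
$$\psi_k^{t'}(u)=\psi_k^t(u)+\val_wu(e_k,1).$$
So $x(t')$ satisfies the local conditions for $J_{t'}$, except perhaps at $w$ and at the prime $q'_k$ generated by $\ell_k(t')$. We examine these two places.
\begin{itemize}
\item At $q_k'$, we have $x^{(k)}=x-\delta(\ram_kx)$. The differences $e_k-e_i$ are units at $w$, so $\psi_k^{t'}(x^{(k)})=\ram_wx^{(k)}(t)=\varphi(x)s$. Thus, the local condition holds if $\varphi(x)=0$, and in general
$$(x(t'),y(t'))_{q'_k}=\varphi(x)\langle\ram_ky,s\rangle.$$
\item At $w$, choose $A$ with $\langle A,s\rangle=\varepsilon_w(x)$, and put $z=x-\delta(A)$. Then $z(t)$ is unramified, $\langle\Fr_wz(t),s\rangle=0$, and $\Fr_wz(t')=\Fr_wz(t)+\ram_kx+A$. So $\langle\Fr_wz(t'),s\rangle=\varphi(x)$. Again, the local condition holds if $\varphi(x)=0$, and in general
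$$(x(t'),y(t'))_w=\varphi(x)\,\varepsilon_w(y).$$
\end{itemize}
Reciprocity now gives $\varphi(x)\varphi(y)=0$. We have also seen that $S(t)\cap\ker\varphi\subseteq S(t')$, and by symmetry $S(t')\cap\ker\varphi\subseteq S(t)$. If $\varphi$ did not vanish on $S(t)$, it would follow that $S(t')=S(t)\cap\ker\varphi$, against the minimality of $S(t)$. This proves the claim, for all $w$ and $k$.

Let $x\in S(t)$, and let $k\neq l$ be indices. By the claim, $\ram_kx+\ram_lx$ is orthogonal to every pair disjoint from $\{k,l\}$. So it equals $\lambda_{kl}\{k,l\}$ for some $\lambda_{kl}\in\FF_2$. Adding these relations around a triangle shows that all the $\lambda_{kl}$ are equal. After subtracting a multiple of $x_P$ and an element of $\delta(M)$, we may therefore assume that $\ram_kx=0$ for all $k$. Then $x$ is a constant class, unramified outside $T$, and the claim gives $\varepsilon_w(x)=0$ for all $w\in\WW$. Since $C_t$ and $C^\kappa$ are the same twist at $T\setminus\WW$, we conclude that $x\in\Sel^0(\kappa)=0$.
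\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-K}]
There is a Weierstrass set $E\subseteq\FF_p$ of genus $g$. This follows from Proposition \ref{prop-Wset} in case (1), and from Examples \ref{ex-prime} and \ref{ex-small} in cases (2) and (3). By weak approximation, we choose $c,e_1,\dots,e_n\in\QQ$ that satisfy $(*)$ at primes other than $p$, such that $e_1,\dots,e_{n-1}$ reduce to the elements of $E$, and such that $c$ and $e_n$ are $p$-adically close to $p$ and $-1/p$. The resulting curve reduces to $y^2=\prod_{e\in E}(x-e)$ modulo $p$.

Apply Proposition \ref{prop-twist} with $\Sigma=\{p\}$, and let $C$ be the twist that it provides. This curve still satisfies $(*)$, and $\End(J_{\overline\QQ})=\ZZ$ by Lemma \ref{lem-End}. It has good reduction at $p$, with $\#C(\FF_p)=2g+2$. Over $K_1=\QQ$, it has rank $1$ and at least $2g+4$ points.

Suppose that $K_r$ is totally real, that $p$ splits completely in $K_r$, that $(*)$ holds over $K_r$, and that $C$ has rank $r$ and at least $2g+2+2r$ points over $K_r$. Apply Proposition \ref{prop-twist} over $K_r$, with $\Sigma$ the set of primes above $p$, and put $K_{r+1}=K_r(\sqrt d)$. This field is totally real, and $p$ splits completely in it. The primes of $\WW$ are unramified, so $(*)$ persists. We have
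$$\rank J(K_{r+1})=\rank J(K_r)+\rank J^d(K_r)=r+1,$$
and the point of $C^d$ gives two points of $C(K_{r+1})$ that are not defined over $K_r$. By induction, $\#C(K_r)\geq\#C(\FF_p)+2r$ for all $r$. For $r<g$, equality follows from Theorem \ref{thm-CS}.
\end{proof}

\section{Examples}\label{sec-examples}

The proof of Theorem \ref{thm-K} works in any genus for which a Weierstrass set exists. We end with the sets needed in cases (2) and (3).

\begin{example}\label{ex-prime}
If $p=2g+1$ is prime, then $E=\FF_p$ is a Weierstrass set, and the reduction is $y^2=x^p-x$. For $p=13$, we obtain a curve of genus $6$ with $14$ points over $\FF_{13}$. Over a totally real field of degree $16$, it has rank $5$ and exactly $24$ points.
\end{example}

\begin{example}\label{ex-small}
There are eight values $2\leq g\leq21$ for which $2g+1$ is composite. For each of them, Table \ref{tab-small} gives a prime $p\equiv1\bmod4$ and a polynomial $H$ with $p-2g-1$ distinct roots in $\FF_p$. In every row, the values of $H'$ at the roots are squares modulo $p$, so Lemma \ref{lem-complement} applies.
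\end{example}

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}\hline
$g$ & $p$ & $H(x)$ & values $H'(z)$\\\hline
$7,\ 13,\ 17,\ 19$ & $17,\ 29,\ 37,\ 41$ & $x^2-x$ & $\pm1$\\
$4,\ 16$ & $13,\ 37$ & $x^4-x$ & $-1,\ 3$\\
$12$ & $29$ & $x(x-1)(x-5)(x-6)$ & $\pm1,\ \pm9$\\
$10$ & $29$ & $x^8-x$ & $-1,\ 7$\\\hline
\end{tabular}
\end{center}
\caption{Polynomials that yield Weierstrass sets in small genus.}\label{tab-small}
\end{table}

\end{document}
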